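\documentclass{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Complete scalar-flat toric 4-manifolds]{The classification of complete scalar-flat toric K\"ahler 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify complete scalar-flat toric K\"ahler 4-manifolds, with no assumption on the ends, the curvature, the topology or the moment image. The moment map identifies the orbit space with a convex set, and the metric is given by an explicit formula. When the set contains no line, it determines the metric up to a vector in its recession cone, and we characterize the sets that occur. This proves Weber's conjecture on the number of parameters. His conjecture on the shape of the moment image holds in finite topological type, except for one explicit family on $\mathbb{S}^2\times\mathbb{S}^1\times\R$. In infinite topological type it fails, and there are examples with uncountably many ends. The main step is a theorem on solutions of Abreu's equation whose gradient blows up at the boundary of an arbitrary convex plane domain.
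\end{abstract}

\maketitle

\section{Introduction}

By a toric K\"ahler 4-manifold we mean a connected K\"ahler manifold $(M^4,J,g)$ with an effective, isometric, Hamiltonian action of $T=\R^2/2\pi\Z^2$. We determine all such manifolds that are complete and scalar-flat.

The moment map $\Phi$ descends to a map $\varphi=(\varphi^1,\varphi^2)$ on the orbit space $\Sigma=M/T$. Let $y$ be the area of the parallelogram spanned by the two generators of the action. If $g$ is scalar-flat, then $y$ is the imaginary part of a holomorphic function $z=x+iy$ on the interior of $\Sigma$, called the \emph{volumetric normal function}. It takes values in the upper half-plane $H$. Wherever $z$ is a coordinate, the momentum functions $\varphi^i$ solve the linear equation
\begin{equation}\label{EqLin}
y(\psi_{xx}+\psi_{yy})-\psi_y=0,
\end{equation}
and they determine the metric. This is Donaldson's form \cite{Do1} of Joyce's construction \cite{Jo}.

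Abreu and Sena-Dias \cite{AS} used the construction to put a 2-parameter family of complete metrics over every unbounded Delzant polygon with non-parallel rays, extending the examples of \cite{CS1,Do2}. Sena-Dias \cite{SD} showed that there are no others over these polygons when the complex structure is the standard one. Weber \cite{We} classified the metrics whose moment image is a closed polygon with finitely many edges, other than a strip. He deduced closedness from either of two asymptotic conditions, and made two conjectures about the remaining cases. Feng \cite{Fe} constructed metrics with cusps, over polygons from which some sides have been deleted; an earlier example is in \cite{FYZ}. She proved uniqueness when the symplectic potential has a prescribed singularity along the deleted sides, and asked whether that assumption is needed. In the hyperk\"ahler case, complete examples of infinite topological type go back to \cite{AKL}, and those with a tri-Hamiltonian circle action are classified in \cite{Sw}.

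The uniqueness arguments of \cite{SD,We,Fe} start from the known behavior of $z$ along the boundary of the polygon. For a general complete metric nothing is known in advance about the part of the boundary that lies at infinite distance. We therefore study $z$ from the interior.

\subsection{Statement of hypotheses}

We call $M$ \emph{$\Phi$-complete} if every Cauchy sequence on which $\Phi$ is bounded converges. This holds if $g$ is complete, and also if $\Phi$ is proper. It is our only hypothesis besides scalar-flatness. The next two definitions are needed to state the conclusions.

\smallskip
{\bf Definition 1.}
A \emph{Delzant region} is a convex set $P\subseteq\R^2$, with nonempty interior $\Omega$, which near each point of $P\cap\partial\Omega$ agrees with an image of $\{\varphi^2\ge0\}$ or of $\{\varphi^1,\varphi^2\ge0\}$ under $SL(2,\Z)\ltimes\R^2$.
\smallskip

Thus $P\cap\partial\Omega$ consists of edges and vertices, possibly infinitely many. The closed set $\partial\Omega\setminus P$ is called \emph{missing}. We orient $\partial\Omega$ so that $\Omega$ is on the left. On an edge with primitive direction $e\in\Z^2$, a segment $\lambda e$ has \emph{lattice length} $\lambda$. The missing set has lattice length zero.

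Suppose that $\Omega$ is unbounded and contains no line. Then $\partial\Omega$ is a properly embedded copy of $\R$. Let $\sigma:\partial\Omega\to\R$ be the signed lattice length from a base point, and let $ds$ be Euclidean arclength. Consider the following conditions.
\begin{itemize}
\item[P1)] (Growth) $\int_{\partial\Omega}(1+\sigma^2)^{-1}ds<\infty$.
\item[P2)] (Straight gaps) Each component of the missing set is a point or a segment.
\end{itemize}
Under these conditions $\sigma$ is proper and onto. Its inverse $\gamma:\R\to\partial\Omega$, the \emph{outline map}, runs along each edge with velocity $e$ and jumps across each missing segment. The set $E=\sigma(\partial\Omega\setminus P)$ is closed and has measure zero. Writing $d\gamma$ for the derivative of $\gamma$ as a vector-valued measure, put
\begin{equation}\label{EqVP}
V_P(z)=\frac{y^2}{4}\iint_{\tau<\tau'}\frac{(\tau'-\tau)\,\det\big(d\gamma(\tau),d\gamma(\tau')\big)}{|z-\tau|^3\,|z-\tau'|^3},\qquad z\in H.
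\end{equation}
The integrand is non-negative by convexity, and the integral converges by (P1).
\begin{itemize}
\item[P3)] (Divergence) $\int\sqrt{V_P}\,|dz|=\infty$ along every path in $H$ tending to a point of $E$.
\end{itemize}

{\bf Definition 2.}
A Delzant region is \emph{admissible} if it is unbounded, contains no line, and satisfies (P1)--(P3).
\smallskip

If $P$ is closed, (P2) and (P3) are empty. At an isolated point of $E$, condition (P3) says that the missing component is a segment of positive length with a corner at each end (Lemma \ref{LemIsolated}); here and below, \emph{isolated} means that $\gamma$ runs along a single edge on each side of the point. At other points of $E$ we do not reduce (P3) to a combinatorial condition.

\subsection{Statement of results}

The first result does not involve the scalar curvature.

\begin{proposition}[Convexity, {\it cf.} \S\ref{SubConvex}]\label{PropConvex}
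If $M$ is a $\Phi$-complete toric K\"ahler 4-manifold, then $\varphi$ is a homeomorphism from $\Sigma$ onto a Delzant region $P$. The symplectic potential $u$ satisfies $|Du|\to\infty$ at every point of $\partial\Omega$.
\end{proposition}

Let $\Omega\subseteq\R^2$ be any convex domain. A \emph{steep solution} on $\Omega$ is a smooth function $u$ with positive definite Hessian which solves Abreu's equation $\partial_i\partial_ju^{ij}=0$ and has $|Du|\to\infty$ at every point of $\partial\Omega$. In these terms $y=(\det u_{ij})^{-1/2}$, and $z$ is holomorphic for the metric $u_{ij}\,d\varphi^id\varphi^j$.

\begin{theorem}[The volumetric normal function, {\it cf.} Theorem \ref{ThmZ}]\label{ThmIntroZ}
Let $u$ be a steep solution on $\Omega$. If $\Omega=\R^2$, then $u$ is quadratic. If $\Omega$ is a strip, then $z:\Omega\to H$ is proper of degree one or two. In every other case $\Omega$ is unbounded and $z:\Omega\to H$ is a biholomorphism.
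\end{theorem}

The first assertion is the Bernstein theorem of Li--Jia and Zhou (see \cite{CLS,Zh}), which we reprove along the way. For closed polygons with the usual boundary conditions, the last assertion is in \cite{SD,We}. Theorem \ref{ThmIntroZ} leads to the classification.

\begin{theorem}[Classification, {\it cf.} Sections \ref{SecClass} and \ref{SecExist}]\label{ThmMain}
Let $M$ be a $\Phi$-complete scalar-flat toric K\"ahler 4-manifold with moment image $P$. Up to the action of $SL(2,\Z)\ltimes\R^2$ on $\varphi$ and a translation of $x$, exactly one of the following holds.
\begin{itemize}
\item[{\it i})] $P=\R^2$, and $g$ is flat with constant coefficients in action-angle coordinates.
\item[{\it ii})] $P=\{\varphi^2\ge0\}$, and for some $c_0\in\R$, $c_1\ge0$, $c_2>0$,
\[
\varphi^1=x+c_0y^2+c_1xy^2,\qquad\varphi^2=c_2y^2 .
\]
\item[{\it iii})] $\Omega$ is a strip $\{|\varphi^2|<b\}$. There are constants $c_0\in\R$ and $k,c_+,c_-\ge0$, and coordinates $p$ and $q\in[-1,1]$ on $\Sigma$, with $x=-pq$, $y^2=(p^2+k^2)(1-q^2)$ and
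\[
\varphi^1=p+c_0q+(1-q^2)\big(c_+f_+(p)-c_-f_-(p)\big),\qquad\varphi^2=bq.
\]
There are two possibilities.
\begin{itemize}
\item[{\it a})] $k>0$, $p\in\R$, $P$ is the closed strip, and
\[
f_\pm(p)=\pm kp+(p^2+k^2)\big(\tfrac\pi2\pm\arctan\tfrac pk\big).
\]
\item[{\it b})] $k=0$, $c_->0$, $p>0$, $f_+=p^2$ and $f_-=1/p$. Here $P$ is the union of the open strip and the two open rays $\{\varphi^2=\pm b,\ \varphi^1>\pm c_0\}$.
\end{itemize}
\item[{\it iv})] $P$ is admissible, and for a unique $v$ in the recession cone $\{v:\Omega+v\subseteq\Omega\}$,
\begin{equation}\label{EqMain}
\varphi(z)=\frac{y^2}{2}\left(v+\int_\R\frac{\gamma(\tau)\,d\tau}{|z-\tau|^3}\right),\qquad z\in H .
\end{equation}
\end{itemize}
Conversely, every entry of this list comes from a smooth, complete, scalar-flat toric K\"ahler 4-manifold with moment image $P$, which is unique up to equivariant holomorphic isometry.
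\end{theorem}

In particular $\Phi$-completeness implies completeness. For example, a scalar-flat toric K\"ahler 4-manifold with proper moment map is automatically complete.

\begin{corollary}[Finite topology, {\it cf.} \S\ref{SubFinite}]\label{CorFinite}
In case {\rm(}iv\/{\rm)}, the moment images of the manifolds with $b_2(M)<\infty$ are exactly the Delzant regions obtained as follows. Take a closed, unbounded, convex polygon with finitely many sides and at least one vertex, and delete a possibly empty family of pairwise disjoint, closed, bounded sides. The complete scalar-flat metrics over such a region form a 2-parameter family if its rays are not parallel, and a 1-parameter family if they are.
\end{corollary}

The deleted sides may have irrational slope, and no lattice condition is imposed at their endpoints. Much more can happen when $b_2=\infty$.

\begin{theorem}[{\it cf.} \S\ref{SubCantor}]\label{ThmCantor}
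There is a complete scalar-flat toric K\"ahler 4-manifold whose space of ends contains a Cantor set. The closure of its moment image is not locally a polygon.
\end{theorem}

\subsection{The two conjectures}

Conjecture 2 of \cite{We} asserts that, strips aside, the labeled moment image determines the metric up to at most two parameters. In our normalization the label of an edge is $|e|$, so the labels are determined by $P$. Theorem \ref{ThmMain} proves the conjecture. In case ({\it iv}) the parameter is $v$. In cases ({\it i}) and ({\it ii}) one must count modulo the real linear changes of the Killing fields that preserve the labeled region. These remove all parameters in ({\it i}), and $c_0$ in ({\it ii}). Case ({\it iv}) also answers the strong uniqueness question of \cite{Fe} affirmatively, for all metrics that are complete near the deleted divisor.

Conjecture 1 of \cite{We} asserts that $\overline P$ is a polygon whose terminal rays belong to $P$. When $b_2<\infty$ this is true with exactly one family of exceptions, namely ({\it iii\,b}), where two rays are missing. When $b_2=\infty$ it fails by Theorem \ref{ThmCantor}, even if locally finite polygons are allowed.

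\smallskip
{\bf Remark.}
The setting of \cite{We} allows two generically independent Killing fields, with Poisson-commuting Hamiltonians, that need not generate a torus. For complete $M$ this reduces to our setting. The closure of the group they generate in the isometry group is abelian, acts properly and effectively, and preserves $\Phi$. Its principal orbits are free and lie in level sets of $\Phi$, so the group is $T^j\times\R^{2-j}$. The subgroup $\Z^{2-j}$ acts freely and properly, and the quotient of $M$ by it is toric in our sense.

\subsection{Organization}

Section \ref{SecRed} recalls the reduction and proves Proposition \ref{PropConvex}. Section \ref{SecZ} proves Theorem \ref{ThmIntroZ}, and contains the main new argument. Section \ref{SecClass} derives the formulas in Theorem \ref{ThmMain}. Section \ref{SecExist} shows that they define smooth complete metrics and proves Corollary \ref{CorFinite}. Section \ref{SecEx} gives examples.

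\section{The K\"ahler reduction}\label{SecRed}

The first two subsections collect standard material and fix our conventions.

\subsection{Fundamentals}\label{SubFund}

The orbit space $\Sigma$ is a connected surface with corners. Near each point, $\varphi$ is a diffeomorphism onto a relatively open subset of one of the models in Definition 1; see \cite{KL}. The Gram matrix $G=(G^{ij})$ of the generators is smooth on $\Sigma$. Over any simply connected part of the interior $\Sigma^\circ$ there are angle coordinates and a symplectic potential $u$ with
\begin{equation}\label{EqMetric}
g=u_{ij}\,d\varphi^id\varphi^j+u^{ij}\,d\theta_id\theta_j,\qquad (u^{ij})=(u_{ij})^{-1}=G .
\end{equation}
The quotient metric is $g_\Sigma=u_{ij}\,d\varphi^id\varphi^j$, and $g$ is scalar-flat exactly when $\partial_i\partial_ju^{ij}=0$; see \cite{Ab1}. Along an edge at which the image is $\{\varphi^2\ge0\}$,
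\begin{equation}\label{EqEdge}
G^{12}=G^{22}=0,\qquad\partial_2G^{22}=2 .
\end{equation}

Conversely, suppose we are given a surface with corners $\Sigma$, a map $\varphi$ of the kind just described, and a potential $u$ with positive definite Hessian on $\Sigma^\circ$. Near a boundary point let $\ell_k\ge0$ be the one or two affine functions, with primitive integral gradients, that define the image of $\varphi$. Suppose that near every boundary point
\begin{equation}\label{EqGuillemin}
u-\tfrac12\textstyle\sum\ell_k\log\ell_k\ \text{ is smooth},\qquad \det(u_{ij})\prod\ell_k\ \text{ is smooth and positive}.
\end{equation}
Then (\ref{EqMetric}) extends to a smooth toric K\"ahler metric on the manifold obtained from $\Sigma\times T$ by collapsing the appropriate circles over $\partial\Sigma$. These boundary statements are local; see \cite{Gu,Ab2,ACGT,KL}.

\subsection{The volumetric normal function}\label{SubVol}

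Orient $\Sigma^\circ$ by $\varphi$, and put $y=(\det G)^{1/2}$ and $\xi=Du$. The symbols $\nabla$, $\triangle$ and $*$ refer to $g_\Sigma$, whose area form is $y^{-1}d\varphi^1\wedge d\varphi^2$. Since $G$ is $y^2$ times the cofactor matrix of $(u_{ij})$,
\begin{equation}\label{EqConj}
d\xi_1=-y^{-1}*d\varphi^2,\qquad d\xi_2=y^{-1}*d\varphi^1 .
\end{equation}
The cofactor matrix is divergence free, so $\partial_jG^{ij}=2(\nabla\log y)^i$. Abreu's equation therefore says that the form
\begin{equation}\label{Eqdx}
dx:=-*dy=\tfrac12\big(\partial_jG^{2j}\,d\varphi^1-\partial_jG^{1j}\,d\varphi^2\big)
\end{equation}
is closed. Thus $y$ is harmonic and $z=x+iy$ is holomorphic. By (\ref{EqEdge}), the form $dx$ is smooth on $\Sigma$ and restricts to lattice length on each edge.

By (\ref{EqConj}) the operator
\[
L=\triangle-\langle\nabla\log y,\nabla\,\cdot\,\rangle
\]
annihilates all affine functions of $\varphi$. It also annihilates $y^2$, and more generally $\psi\circ z$ for any solution $\psi$ of (\ref{EqLin}). Where $z$ is a coordinate, $L\psi=0$ is the equation (\ref{EqLin}), and
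\begin{equation}\label{EqV}
g_\Sigma=V|dz|^2,\qquad V=y^{-1}\det(\varphi_x,\varphi_y).
\end{equation}

The construction can be reversed \cite{Do1}. Let $y>0$ be harmonic on a simply connected Riemann surface, and let $\varphi$ satisfy $d(y^{-1}*d\varphi^i)=0$ and $d\varphi^1\wedge d\varphi^2>0$. Define $\xi$ by (\ref{EqConj}). Then $\sum d\xi_i\wedge d\varphi^i=0$, the tensor $\sum d\xi_i\,d\varphi^i$ is a conformal metric, and $d\xi_1\wedge d\xi_2=y^{-2}d\varphi^1\wedge d\varphi^2$. Hence $\xi=Du$ for a solution $u$ of Abreu's equation with $\det u_{ij}=y^{-2}$.

\subsection{Convexity}\label{SubConvex}

For complete Hessian manifolds without boundary, convexity is due to Shima and Yagi \cite{SY}. We give a proof that allows a boundary, using the classical transformation $F=\varphi+\xi$ of Lewy and Minty.

\begin{proof}[Proof of Proposition \ref{PropConvex}]
The closed form $d\xi=G^{-1}d\varphi$ is defined on all of $\Sigma^\circ$. So is the flat metric
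\[
g'=|d\varphi+d\xi|^2=|d\varphi|^2+2g_\Sigma+|d\xi|^2 .
\]
We claim that $g'$ is complete. A path of finite $g'$-length has finite $g_\Sigma$-length and bounded image under $\varphi$, so it converges in $\Sigma$. Near a boundary point with defining function $\ell$, (\ref{EqEdge}) gives $G\,D\ell=O(\ell)$, and so $|d\log\ell|\le C|d\xi|$. Hence the limit is not on $\partial\Sigma$.

It follows that $F=\varphi+\xi$ is a diffeomorphism from the universal cover of $\Sigma^\circ$ onto $\R^2$. Since $|d\varphi-d\xi|^2=g'-4g_\Sigma$, the map $(\varphi-\xi)\circ F^{-1}$ strictly decreases distances. Equivalently,
\[
\big(\varphi(a)-\varphi(a')\big)\cdot\big(\xi(a)-\xi(a')\big)>0\qquad\text{for }a\ne a' .
\]
So $\varphi$ is injective on the universal cover. The cover is therefore trivial, and $\varphi$ identifies $\Sigma^\circ$ with an open set $\Omega$.

Now $\xi:\Omega\to\R^2$ is monotone and $\mathrm{id}+\xi$ is onto. By Minty's theorems, such a map is maximal monotone, and its domain lies between a convex set and the closure of that set \cite[Theorems 12.12 and 12.41]{RW}. Being open, $\Omega$ is convex. Since $F:\Omega\to\R^2$ is proper, $|\xi|\to\infty$ at $\partial\Omega$.

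Let $a\in\partial\Sigma$. By the local model and injectivity on $\Sigma^\circ$, the boundary near $a$ maps into $\partial\Omega$. By convexity, $\overline\Omega$ then agrees with the local model near $\varphi(a)$. So $\varphi$ maps neighborhoods of $a$ onto neighborhoods of $\varphi(a)$ in $\overline\Omega$. Injectivity on $\Sigma^\circ$ now gives injectivity on $\Sigma$, and the proposition follows.
\end{proof}

\section{Global behavior of the volumetric normal function}\label{SecZ}

In this section $u$ is a steep solution on a convex domain $\Omega$. The map $F=\varphi+\xi$ is a local diffeomorphism that does not decrease distances, and steepness makes it proper. So it is a diffeomorphism from $\Omega$ onto $\R^2$.

The plan is to uniformize $\Omega$ by the unit disc $D$, and to write $y$ as the Poisson integral of a measure on the circle. A length-area argument shows that the measure is singular. A maximum principle shows that the components of the superlevel sets of $y$ are unbounded in $\Omega$. Convexity leaves room for only a few of them, and this forces the measure to have finite support.

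\subsection{The linear equation on the half-plane}

Write $r=|z|$ and
\[
K(x,y)=\frac{y^2}{2r^3}=\frac{\partial}{\partial x}\Big(\frac{x}{2r}\Big),\qquad (K*f)(z)=\int_\R K(x-\tau,y)f(\tau)\,d\tau .
\]
The kernel $K$ solves (\ref{EqLin}) and is an approximate identity as $y\to0$. We have
\begin{equation}\label{EqModels}
K*1=1,\qquad K*\tau=x,\qquad K*|\tau|=r,\qquad K*\operatorname{sgn}\tau=x/r .
\end{equation}
The next lemma is classical potential theory. It contains the Liouville theorem quoted in \cite{We}; compare also \cite{SD}.

\begin{lemma}\label{LemRep}
\begin{itemize}
\item[{\it a})] Let $\psi\ge0$ solve \eqref{EqLin} on $H$ and be bounded on bounded sets. Then $f(x)=\lim_{y\to0}\psi(x,y)$ exists almost everywhere, $\int f(\tau)(1+|\tau|)^{-3}d\tau<\infty$, and $\psi=K*f+cy^2$ with $c\ge0$.
\item[{\it b})] Let $\psi$ be a bounded solution in a half-disc centered on $\R$, with $\psi(x,y)\to0$ as $y\to0$ for almost every $x$. Then near the center $\psi=y^2h(x,y^2)$ with $h$ real-analytic.
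\end{itemize}
\end{lemma}

\begin{proof}
Regard $\psi/y^2$ as a function on $\R\times\R^4$, with $y$ the distance to the axis. Equation (\ref{EqLin}) says that it is harmonic off the axis. The axis is polar, so if $\psi\ge0$ the function extends to a superharmonic function, whose Riesz measure lies on the axis \cite[Chapters 4 and 5]{AG}. The Newtonian kernel of $\R^5$ is $|\cdot|^{-3}$, and non-negative harmonic functions on $\R^5$ are constant. So in ({\it a}) the Riesz decomposition reads $\psi=K*\mu+cy^2$. The measure $\mu$ is the weak limit of $\psi(x,y)\,dx$ as $y\to0$, so it has a locally bounded density $f$. This proves ({\it a}).

In ({\it b}), choose $C$ with $\psi+C>0$. On a smaller half-disc with diameter $I$, the local Riesz decomposition gives $\psi+C=K*\mu+y^2h_0$, with $h_0$ harmonic across the axis. As before, $\mu=C\,d\tau$ on $I$. So $\psi=y^2h_0-C\,K*1_{\R\setminus I}$, which has the stated form.
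\end{proof}

\subsection{Three lemmas}

\begin{lemma}[Radial limits]\label{LemRadial}
If $\Omega$ is conformally the disc $D$, then $y\to0$ along almost every radius.
\end{lemma}

\begin{proof}
Let $t=u_{11}+u_{22}$. With respect to $g_\Sigma$, the energy density and the Jacobian of $F$ are
\[
|\nabla F|^2=(1+y^2)t+4,\qquad \operatorname{Jac}F=yt+y+y^{-1}.
\]
Hence
\begin{equation}\label{EqQC}
|\nabla F|^2\le(y+y^{-1})\operatorname{Jac}F .
\end{equation}
Fix $\Lambda$, and let $W$ be the union of the radii along the whole of which $y+y^{-1}\le\Lambda$. For $f=\log\log(3+|F|)$, (\ref{EqQC}) and the injectivity of $F$ give
\[
\int_W|\nabla f|^2\le\Lambda\int_{\R^2}\frac{dF^1\,dF^2}{(3+|F|)^2\log^2(3+|F|)}<\infty .
\]
The Dirichlet integral is conformally invariant. By Fubini's theorem and the Cauchy--Schwarz inequality, $f$ is bounded on almost every radius in $W$. But $f\to\infty$ along every radius, because $F$ is proper. So the radii in $W$ form a null set, for every $\Lambda$. By Fatou's theorem $y$ has a finite limit along almost every radius, and we have shown that this limit is almost never positive.
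\end{proof}

The second lemma is a variant of the interior determinant estimates in \cite{TW,Zh}.

\begin{lemma}[Superlevel sets]\label{LemUnbounded}
For $c>0$, every component of $\{y>c\}$ is an unbounded subset of $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $|\varphi|\le\rho$ on a component $U$. For $R>0$ and $0<A\le1/(8\rho^2)$, put
\[
\eta=1-|\xi|^2/R^2,\qquad w=y\,\eta\,e^{A|\varphi|^2}.
\]
The set $\overline U\cap\Omega\cap\{|\xi|\le R\}$ is compact, since $F$ is bounded on it. For large $R$, the function $w$ has a positive maximum on this set. If the maximum occurs on $\partial U$, it is at most $ce^{A\rho^2}$.

Suppose that it occurs in $U$. Let $\triangle'=\triangle+\langle\nabla\log y,\nabla\,\cdot\,\rangle$ and $N^2=\sum|\nabla\varphi^i|^2$. By (\ref{EqConj}) we have $\sum|\nabla\xi_i|^2=N^2/y^2$ and
\[
\triangle'\log y=0,\qquad\triangle'\xi_i=0,\qquad\triangle'|\varphi|^2=2N^2+2\langle\nabla\log y,\nabla|\varphi|^2\rangle .
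\]
Set $\lambda=1/(Ry\eta)$. Then
\[
|\nabla\log\eta|\le2\lambda N,\qquad\triangle'\log\eta\ge-6\lambda^2N^2,\qquad|\nabla|\varphi|^2|\le2\rho N .
\]
At the maximum $\nabla\log w=0$, so $|\nabla\log y|\le(2\lambda+2A\rho)N$. Therefore
\[
0\ge\triangle'\log w\ge N^2\big(2A-8A^2\rho^2-8A\rho\lambda-6\lambda^2\big)\ge N^2\big(A-8A\rho\lambda-6\lambda^2\big).
\]
So $\lambda$ has a positive lower bound depending only on $A$ and $\rho$, and $w\le C(A,\rho)/R$.

Letting $R\to\infty$ gives $y\le ce^{A\rho^2}$ on $U$. Letting $A\to0$ gives $y\le c$ on $U$, a contradiction.
\end{proof}

The third lemma uses affine functions as barriers, in the spirit of Bernstein's argument for saddle surfaces.

\begin{lemma}[The triangle lemma]\label{LemTriangle}
Suppose that $\Omega$ is conformally $D$, and let $h>0$ solve $Lh=0$. Suppose that $h\to0$ along four distinct radii. Then the four open sectors between them cannot each contain a connected open set on which $\inf h>0$ and $\varphi$ is unbounded.
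\end{lemma}

\begin{proof}
Suppose that $U_1,\dots,U_4$ are such sets, and translate so that $\varphi(0)=0$. Pick $a_j\in U_j$. Let $m>0$ be a lower bound for $h$ on all the sets $[0,a_j]\cup U_j$, where $[0,a_j]$ is the radial segment in $D$. On the $k$th radius pick a point $b_k$ with $h(b_k)<m/4$.

Let $\Delta_R$ be a closed equilateral triangle in the $\varphi$-plane, with center $0$ and inradius $R$. Take $R$ so large that its interior contains the images of all the segments $[0,a_j]$ and $[0,b_k]$. Each set $[0,a_j]\cup U_j$ contains a simple arc $\alpha_j$, polygonal in $D$, which starts at $0$ and stops when it first meets $\partial\Delta_R$. Two of the four arcs end on the same side of the triangle. Join their endpoints along that side. Because $\Omega$ is convex, we obtain a Jordan curve $\Gamma$ that bounds a domain $B$ with $\overline B\subset\Omega\cap\Delta_R$.

Near $0$, the curve $\Gamma$ consists of two radial segments in different sectors. So one of the four given radii, say the $k$th, starts inside $B$. The segment $(0,b_k]$ does not meet $\Gamma$, and hence $b_k\in B$.

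Let $\ell$ be the affine function of $\varphi$ that equals $1$ on the chosen side and $0$ at the opposite vertex. Then $\ell\ge0$ on $\Delta_R$, so $h+m\ell\ge m$ on $\Gamma$. By the maximum principle the same holds in $B$. Since $\ell(b_k)=\frac23+O(1/R)$, we get $h(b_k)\ge m/3-O(1/R)$. This is false for large $R$.
\end{proof}

\subsection{Finiteness of the degree}

\begin{theorem}[{\it cf.} Theorem \ref{ThmIntroZ}]\label{ThmZ}
If $y$ is constant, then $\Omega=\R^2$ and $u$ is quadratic. Otherwise $\Omega$ is unbounded, is not $\R^2$, and is conformally the disc $D$. In that case $z$ is a rational function of degree $d\ge1$ that maps $D$ properly onto $H$, and it has $d$ simple poles on $\partial D$. The set
\[
S=\{\zeta\in\partial D:\ \varphi\text{ is unbounded in every neighborhood of }\zeta\}
\]
contains these poles. It has at most two points if $\Omega$ is a strip, and exactly one point otherwise.
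\end{theorem}

\begin{proof}
If $y$ is constant, multiply $u$ by a constant so that $y=1$. Then $F$ is conformal by (\ref{EqQC}), and $\varphi$ and $\xi$ are harmonic by (\ref{EqConj}). The map $(\varphi-\xi)\circ F^{-1}$ is harmonic and Lipschitz on $\R^2$, hence affine. So $\varphi$ and $\xi$ are affine functions of $F$, which gives the first assertion.

Now suppose that $y$ is not constant. The plane carries no non-constant positive harmonic function, so $\Omega$ is conformally $D$.

\smallskip
\noindent\underline{\it Step I}: {\it $z$ is rational.}
Write $y$ as the Poisson integral of a positive measure $\nu$ on $\partial D$. By Lemma \ref{LemRadial} and Fatou's theorem, $\nu$ is singular. Hence $y\to\infty$ along $\nu$-almost every radius \cite[Chapters 7 and 11]{Ru}.

Suppose that the support of $\nu$ has at least four points. Then there are four radii along which $y\to\infty$, and we can separate them by four radii along which $y\to0$. Let $c$ be an upper bound for $y$ on the latter. Each of the four sectors contains a component of $\{y>c\}$, which is unbounded by Lemma \ref{LemUnbounded}. This contradicts Lemma \ref{LemTriangle} for $h=y^2$.

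So $\nu$ consists of finitely many atoms $\zeta_1,\dots,\zeta_d$. Up to a real constant,
\[
z(\zeta)=i\sum_{j=1}^d\nu_j\frac{\zeta_j+\zeta}{\zeta_j-\zeta},\qquad\nu_j>0 .
\]
This is a branched covering $\overline D\to\overline H\cup\{\infty\}$ of degree $d$, unbranched on $\partial D$. Every neighborhood of $\zeta_j$ contains a component of $\{y>c\}$ when $c$ is large. So $\zeta_j\in S$ by Lemma \ref{LemUnbounded}, and $\Omega$ is unbounded.

\smallskip
\noindent\underline{\it Step II}: {\it $S$ is finite.}
Suppose that $S$ contains a set $S'$ of four points. Separate them by four points $\zeta'_k\in\partial D$ with $z(\zeta'_k)\notin z(S')\cup\{\infty\}$. Choose a continuous function $f\ge0$ on $\R\cup\{\infty\}$, constant near $\infty$, which equals $1$ on $z(S')$ and $0$ at each $z(\zeta_k')$. Then $h=(K*f)\circ z$ is a positive solution of $Lh=0$, and it is continuous on $\overline D$ with boundary values $f\circ z$. The radii to the $\zeta'_k$, together with small neighborhoods of the points of $S'$, contradict Lemma \ref{LemTriangle}.

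\smallskip
\noindent\underline{\it Step III}: {\it Counting ends.}
Choose disjoint open neighborhoods $N_j$ of the points of $S$. By compactness, $|\varphi|\le R$ outside their union, for some $R$. Since $\Omega$ is an unbounded convex domain, there is a bounded set $B\supseteq\{|\varphi|\le R\}$ such that $\Omega\setminus B$ has two components if $\Omega$ is a strip, and is connected otherwise. Each component lies in a single $N_j$, and each $N_j$ meets $\Omega\setminus B$. This gives the bound on the size of $S$.

Finally, at a point of $\partial D\setminus S$ the map $\varphi$ has a finite cluster value. This value lies in $\partial\Omega$, because $\varphi:D\to\Omega$ is a homeomorphism. So $\Omega\ne\R^2$.
\end{proof}

\subsection{The position of the edges}

\begin{lemma}\label{LemBoundary}
Let $M$ be $\Phi$-complete and scalar-flat, with $\Omega\ne\R^2$. The conformal map $\Omega\to D$ extends to a homeomorphism from $\Sigma$ onto a relatively open subset of $\overline D$. A point $\zeta\in\partial D\setminus S$ belongs to $\Sigma$ if, in the coordinate $z$, we have $V\le C/y$ on a vertical segment ending at $\zeta$.
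\end{lemma}

\begin{proof}
For small $\delta$, the preimage of the strip $\{0\le y<\delta\}$ in $\overline D$ consists of $d$ disjoint copies of that strip. Let $N$ be a small compact convex neighborhood in $P$ of a point $a\in P\cap\partial\Omega$. The function $z$ is continuous on $N$. The connected set $N\cap\Omega$ lies in one of the copies, so $z$ is injective on it. On $N\cap\partial\Omega$ the function $z$ is real, and it is injective by (\ref{Eqdx}). So $z$ is injective on $N$.

Double $N$ along $N\cap\partial\Omega$, extend $z$ by reflection, and apply invariance of domain. This shows that $z(N)$ is a neighborhood of $z(a)$ in $\overline H$. So the extension $\Sigma\to\overline D$ is a local homeomorphism. It is injective because it is injective on $\Omega$.

A segment as in the statement has finite length by (\ref{EqV}), and $\varphi$ is bounded on it. It therefore converges in $\Sigma$.
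\end{proof}

\section{Classification of the momentum functions}\label{SecClass}

Let $M$ be $\Phi$-complete and scalar-flat. By Proposition \ref{PropConvex}, its potential is a steep solution. If $\Omega=\R^2$, Theorem \ref{ThmZ} gives case ({\it i}) of Theorem \ref{ThmMain}. Otherwise $\Omega$ is a half-plane, a strip, or an unbounded domain containing no line. Unless it is a strip, $z$ identifies $\Omega$ with $H$, and $\varphi$ is bounded on bounded subsets of $H$.

\subsection{The general case}

Suppose that $\Omega$ is unbounded and contains no line. The unit tangent of $\partial\Omega$ turns monotonically, through a total angle in $(0,\pi]$. So it has limits $t_-$ and $t_+$ at the two ends. The recession cone is spanned by $t_+$ and $-t_-$, and along either end, arclength is asymptotic to $|\varphi|$. If $\sigma$ is proper and (P2) holds, Fubini's theorem therefore shows that (P1) is equivalent to
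\begin{equation}\label{EqGrowth}
\int_\R|\gamma(\tau)|\,(1+|\tau|)^{-3}\,d\tau<\infty .
\end{equation}

\begin{proposition}\label{PropGeneral}
If $\Omega$ contains no line, then $P$ satisfies {\rm(P1)} and {\rm(P2)}, the function $z$ identifies $\Sigma$ with $\overline H\setminus E$, and \eqref{EqMain} holds for a unique $v$ in the recession cone.
\end{proposition}

\begin{proof}
There are two affine functions with independent gradients that are positive on $\Omega$. Applying Lemma \ref{LemRep}({\it a}) to them gives
\[
\varphi=K*\gamma+\tfrac12y^2v .
\]
For the moment $\gamma$ denotes the vertical limit of $\varphi$. It exists almost everywhere, is locally bounded, takes values in $\partial\Omega$, and satisfies (\ref{EqGrowth}). The vector $v=\lim_{y\to\infty}2\varphi(0,y)/y^2$ lies in the recession cone. We must show that $\gamma$ is the outline map.

\smallskip
\noindent\underline{\it Step I}: {\it $\gamma$ is monotone.}
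Let $x_1<x_2<x_3$ be points where the vertical limit exists, and let $Q=(x_1,x_3)\times(0,1)$. Take the image under $\varphi$ of the three sides of $Q$ that lie in $H$. Together with the arc of $\partial\Omega$ from $\gamma(x_1)$ to $\gamma(x_3)$, which may be a point, it forms a Jordan curve. The inside of this curve is one of the two sets $\varphi(Q)$ and $\varphi(H\setminus\overline Q)$. The second is unbounded, so it is $\varphi(Q)$. Hence $\gamma(x_2)$ lies on the arc from $\gamma(x_1)$ to $\gamma(x_3)$. Thus $\gamma$ extends to a monotone map $\R\to\partial\Omega$. In particular it has locally bounded variation.

\smallskip
\noindent\underline{\it Step II}: {\it Almost every real point belongs to $\Sigma$.}
Let $\gamma$ be differentiable at $x$. Then $|\gamma(\tau)-\gamma(x)|\le C|\tau-x|$ for $|\tau-x|\le1$. Since $K*1=1$ and $|K_x|+|K_y|\le Cy/r^3$, for $y\le1$ we get
\[
|\varphi_x|+|\varphi_y|\le C\int_\R\frac{y\,|\gamma(\tau)-\gamma(x)|}{|z-\tau|^3}\,d\tau+y|v|\le C' .
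\]
So $V\le C/y$ above $x$, and $x\in\Sigma$ by Lemma \ref{LemBoundary}. Thus $E':=\R\setminus\Sigma$ is a closed null set.

\smallskip
\noindent\underline{\it Step III}: {\it $\gamma$ is the outline map.}
The map $\gamma$ is a monotone bijection from $\R\setminus E'$ onto $P\cap\partial\Omega$. By (\ref{Eqdx}) it carries $dx$ to lattice length. As $E'$ is null, $\sigma(\gamma(x))=x$ after a translation of $x$. Hence $\sigma$ is proper and $E'=E$. The missing components are the arcs from $\gamma(x_0-)$ to $\gamma(x_0+)$, for $x_0\in E$.

By (\ref{EqModels}), for $0<\theta<\pi$,
\[
\lim_{\rho\to0}\varphi(x_0+\rho e^{i\theta})=\tfrac{1+\cos\theta}{2}\,\gamma(x_0+)+\tfrac{1-\cos\theta}{2}\,\gamma(x_0-).
\]
These limits lie in $\partial\Omega$, so each missing arc coincides with its chord. This is (P2), and (P1) follows from (\ref{EqGrowth}).
\end{proof}

\subsection{The half-plane}

\begin{lemma}\label{LemStraight}
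If $\Omega$ is a half-plane or a strip, every point of $\partial D\setminus S$ lies on an edge of $\Sigma$.
\end{lemma}

\begin{proof}
The cluster set of $\varphi$ at $\zeta\in\partial D\setminus S$ is a compact connected subset of $\partial\Omega$. So it lies in one boundary line $\{\ell=0\}$, and the same line serves for all boundary points near $\zeta$. In the coordinate $z$, Lemma \ref{LemRep}({\it b}) gives $|\ell_x|+|\ell_y|\le Cy$. Since $\varphi$ is bounded near $\zeta$ and (\ref{EqLin}) is scale invariant, interior estimates give $|\varphi_x|+|\varphi_y|\le C/y$. So $V\le C/y$, and Lemma \ref{LemBoundary} applies.
\end{proof}

In particular $\partial\Omega$ has rational slope. If $\Omega$ is a half-plane, we may assume that it is $\{\varphi^2>0\}$. Lemma \ref{LemRep}({\it a}) then gives $\varphi^2=c_2y^2$ with $c_2>0$, and (\ref{Eqdx}) gives $\varphi^1(x,0)=x$ after a translation.

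We finish as in \cite{We}. Since $V=2c_2\varphi^1_x$, the function $\varphi^1_x$ is a positive solution of (\ref{EqLin}). Lemma \ref{LemRep}({\it b}), applied to $\varphi^1-x$, shows that $\varphi^1_x$ extends continuously with boundary value $1$. Hence $\varphi^1_x=1+c_1y^2$ with $c_1\ge0$. The remainder $\varphi^1-x-c_1xy^2$ is a solution that depends only on $y$ and vanishes at $y=0$, so it equals $c_0y^2$. This is case ({\it ii}).

\subsection{The strip}

By Lemma \ref{LemStraight} we may assume that $\Omega=\{|\varphi^2|<b\}$. On each arc of $\partial D\setminus S$, the function $\varphi^2$ is constant and equal to $\pm b$.

We use the following uniqueness statement. A bounded solution of $L\psi=0$ that tends to $0$ at all but finitely many points of $\partial D$ vanishes identically. Indeed, by Lemma \ref{LemRep}({\it b}) it tends to $0$ at every boundary point other than the poles. Since $L|z|=0$, the maximum principle gives $|\psi|\le\epsilon|z|$ for every $\epsilon>0$.

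As $\varphi^2$ is not constant, it follows that $S$ has two points and that $\varphi^2$ has opposite signs on the two arcs. Identify $D$ with $\{\alpha+i\beta:0<\beta<\pi\}$, so that $S=\{\alpha=\pm\infty\}$ and $\alpha=+\infty$ is a pole. Then $y=(Ae^\alpha+Be^{-\alpha})\sin\beta$ with $A>0$ and $B\ge0$. After translating $\alpha$ and $x$, either $z=k\sinh(\alpha+i\beta)$ with $k>0$, or $z=e^{\alpha+i\beta}$. In the first case put $p=k\sinh\alpha$. In the second put $p=e^\alpha$ and $k=0$. In both put $q=-\cos\beta$. Then $x=-pq$ and $y^2=(p^2+k^2)(1-q^2)$, and $L\psi=0$ becomes
\begin{equation}\label{EqStrip}
(p^2+k^2)\psi_{pp}+(1-q^2)\psi_{qq}=0 .
\end{equation}
After replacing $\varphi$ by $-\varphi$ if necessary, the uniqueness statement gives $\varphi^2=bq$. Since $dp\wedge dq=y\,d\alpha\wedge d\beta$,
\begin{equation}\label{EqStripMetric}
g_\Sigma=b\,\varphi^1_p\,(d\alpha^2+d\beta^2),\qquad\text{so that}\quad\varphi^1_p>0 .
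\end{equation}

By (\ref{Eqdx}), $d\varphi^1=dp$ on both edges $q=\pm1$. After a translation, $\varphi^1=p+c_0q+\psi$, where $\psi$ solves (\ref{EqStrip}) and vanishes at $q=\pm1$. By Lemma \ref{LemRep}({\it b}), $\psi$ is smooth in $(p,q)$ up to these lines. Let $P_n$ be the Legendre polynomials, and put
\[
f_n(p)=\int_{-1}^1\psi(p,q)P_n'(q)\,dq,\qquad n\ge1 .
\]
Since $((1-q^2)P_n')''=-n(n+1)P_n'$, two integrations by parts give
\begin{equation}\label{EqODE}
(p^2+k^2)f_n''=n(n+1)f_n .
\end{equation}
At each end of the $p$-interval, including $p=0$ when $k=0$, this equation has a basis of solutions asymptotic to $|p|^{n+1}$ and $|p|^{-n}$.

The inequality $\varphi^1_p>0$ gives $\psi\ge-C-p$ for $p\ge1$, and $\psi\le C+|p|$ for $p\le1$. In both cases $\int|\psi|\,dq\le|f_1|+C'(1+|p|)$. Thus
\[
|f_n|\le C_n\big(|f_1|+1+|p|\big).
\]
So $f_n=O(p^2)$ at an infinite end, and $f_n=O(1/p)$ at $p=0$ when $k=0$. For $n\ge2$ this forces $f_n\to0$ at both ends. By (\ref{EqODE}) the function $f_n^2$ is convex, so $f_n=0$.

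The $P_n'$ span the polynomials and are orthogonal for the weight $1-q^2$. Hence $\psi=\frac34(1-q^2)f_1(p)$. The functions $f_\pm$ of Theorem \ref{ThmMain} are a basis of solutions of (\ref{EqODE}) for $n=1$, so $\psi=(1-q^2)(c_+f_+-c_-f_-)$.

As $p$ runs over its interval, $f_+'$ increases from $0$ to $+\infty$, and $f_-'$ increases from $-\infty$ to $0$. So $\varphi^1_p>0$ holds exactly when $c_\pm\ge0$, and then $\varphi_p^1\ge1$. When $k=0$ we need $c_->0$, because $\varphi$ is unbounded near the point $p=0$ of $S$. This is case ({\it iii}).

\section{Existence and completeness}\label{SecExist}

Let $P$ be an unbounded Delzant region that contains no line and satisfies (P1) and (P2). Let $v$ lie in its recession cone, and define $\varphi$ by (\ref{EqMain}). The integral converges by (\ref{EqGrowth}). For polygons with finitely many sides this is the boundary matching of \cite{AS,We,Fe}. The use of the kernel $K$ for infinitely many edges, and of a double integral to prove positivity, follows the work of Calderbank and Singer on self-dual Einstein metrics \cite{CS1,CS2}.

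\subsection{Outline matching}

Integration by parts, which (P1) justifies, gives
\[
\varphi_x=\frac{y^2}{2}\int\frac{d\gamma(\tau)}{|z-\tau|^3},\qquad
\frac{\varphi_y}{y}=v+\frac12\int\frac{(\tau-x)\,d\gamma(\tau)}{|z-\tau|^3}.
\]
Taking the determinant and antisymmetrizing, we find
\begin{equation}\label{EqVfull}
V=V_P+K*\det(d\gamma,v).
\end{equation}
The measure $\det(d\gamma,v)$ is non-negative because $v$ is in the recession cone. Also $V_P>0$, because $\partial\Omega$ is not a line. By \S\ref{SubVol}, $\varphi$ defines a scalar-flat K\"ahler metric on $H\times T$.

Suppose that $\gamma$ is affine on each side of a real point, which we take to be $0$. Write $\gamma(\tau)=\gamma_0\pm\frac12w+\tau e_\pm$ for small $\pm\tau>0$, so that $w$ is the jump. By (\ref{EqModels}), near $z=0$,
\begin{equation}\label{EqLocal}
\varphi=\gamma_0+\frac{x+r}{2}\,e_++\frac{x-r}{2}\,e_-+\frac{x}{2r}\,w+y^2h(x,y^2),
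\end{equation}
where $h=(h_1,h_2)$ is real-analytic.

\begin{lemma}\label{LemSmooth}
The metric extends to a smooth toric K\"ahler manifold $M_{P,v}$ with orbit space $\overline H\setminus E$.
\end{lemma}

\begin{proof}
We verify (\ref{EqGuillemin}). Note first that
\[
y^{-1}*d(y^2h)=\tfrac12h_x\,d(y^2)-(2h+y\,\partial_yh)\,dx
\]
is a smooth form in the variables $(x,y^2)$. So by (\ref{EqConj}), the last term of (\ref{EqLocal}) contributes a smooth function of $(x,y^2)$ to $\xi$.

At a point of an edge, normalize so that $\gamma_0=0$ and $e_\pm=(1,0)$. Then
\begin{equation}\label{EqEdgeForm}
\varphi=(x+y^2h_1,\;y^2h_2),\qquad h_2>0 .
\end{equation}
The inequality follows from (\ref{EqMain}): the second components of $v$ and $\gamma$ are non-negative, and that of $\gamma$ is not identically zero. So $(x,y^2)\mapsto\varphi$ is a local diffeomorphism of half-planes. Up to smooth terms, $\xi=(0,\log y)=(0,\frac12\log\varphi^2)$. Finally $\varphi^2\det u_{ij}=h_2$.

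At a vertex, normalize so that $\gamma_0=0$, $e_+=(1,0)$ and $e_-=(0,-1)$. Put $t_1=(r+x)/2$ and $t_2=(r-x)/2$. Then $x=t_1-t_2$, $y^2=4t_1t_2$ and
\[
\varphi=\big(t_1(1+4t_2h_1),\;t_2(1+4t_1h_2)\big).
\]
So $(t_1,t_2)\mapsto\varphi$ is a local diffeomorphism of quadrants. By (\ref{EqConj}), $\xi_i=\frac12\log t_i=\frac12\log\varphi^i$ up to smooth terms. The function $\varphi^1\varphi^2/y^2$ is smooth and positive.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{LemInfinity}
There is $c>0$ such that $V_P\ge c|z|^{-2}$ for large $|z|$.
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is not a line, there is a compact interval $I$ with $\int_I|\det(d\gamma,t_\pm)|>0$ for both signs. So there are $c>0$ and $R$, with $I\subset[-R/2,R/2]$, such that $\int_I|\det(d\gamma,t)|\ge c$ for every unit tangent $t$ of $\partial\Omega$ over $|\tau|\ge R$. Keep only those pairs in (\ref{EqVP}) that have one point in $I$ and the other in $\{|\tau|\ge R\}$. Primitive vectors have length at least $1$, so $|d\gamma|\ge d\tau$. For $|z|\ge2R$ we obtain
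\[
V_P\ge c'|z|^{-3}\int_{|\tau|\ge R}|\tau|\,K(x-\tau,y)\,d\tau\ge c'|z|^{-3}(|z|-R),
\]
where the last step uses (\ref{EqModels}).
\end{proof}

\begin{lemma}\label{LemIndep}
Near each real point, $V_P\le V\le CV_P$.
\end{lemma}

\begin{proof}
Let $I=[x_0-1,x_0+1]$, and work in $|z-x_0|<\frac12$. There $V_P\ge cy^2$, while the part of $K*\det(d\gamma,v)$ that comes from $\R\setminus I$ is $O(y^2)$.

Let $e$ be the direction of an edge that lies partly over a compact interval $I'$ disjoint from $I$. The pairs in (\ref{EqVP}) with one point in $I$ and one in $I'$ give
\[
V_P\ge c\,K*\big(1_I\,|\det(d\gamma,e)|\big).
\]
There are such edges arbitrarily far along both ends of $\partial\Omega$. So the span of their directions contains $t_\pm$, and hence $v$. This bounds the part of $K*\det(d\gamma,v)$ that comes from $I$.
\end{proof}

\begin{proposition}\label{PropComplete}
The manifold $M_{P,v}$ is complete if {\rm(P3)} holds, and its moment image is then $P$. If {\rm(P3)} fails, $M_{P,v}$ is not $\Phi$-complete.
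\end{proposition}

\begin{proof}
If (P3) fails, Lemma \ref{LemIndep} gives a path of finite $g_\Sigma$-length that tends to a point of $E$. Since $\varphi$ is bounded on bounded sets, $M_{P,v}$ is not $\Phi$-complete.

Suppose that (P3) holds and that $M_{P,v}$ is incomplete. Then some path of finite length eventually leaves every compact set. The non-free orbits have codimension two, so we may assume that the path avoids them. Its projection to $H$ has a connected limit set inside $E\cup\{\infty\}$. This set is totally disconnected, so the projection converges to a point of it. That contradicts (P3) or Lemma \ref{LemInfinity}.

By Proposition \ref{PropConvex}, $\varphi(H)$ is now an open convex set. Formula (\ref{EqMain}) expresses $\varphi(z)$ as an average of points of $\overline\Omega$ plus a recession vector, so $\varphi(H)\subseteq\Omega$. The closure of $\varphi(H)$ contains all edges of $P$. By (P2) and convexity it contains $\partial\Omega$, whose convex hull is $\overline\Omega$. So $\varphi(H)=\Omega$, and the moment image is $\Omega\cup\gamma(\R\setminus E)=P$.
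\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Section \ref{SecClass} shows that a $\Phi$-complete scalar-flat $M$ falls under ({\it i}), ({\it ii}) or ({\it iii}), or else has the same $\Sigma$, $\varphi$ and $g_\Sigma$ as some $M_{P,v}$. Completeness and $\Phi$-completeness depend only on these data. So in the last case (P3) holds by Proposition \ref{PropComplete}.

For the converse, case ({\it i}) is clear, and case ({\it iv}) is Lemma \ref{LemSmooth} with Proposition \ref{PropComplete}. In cases ({\it ii}) and ({\it iii}), $\varphi$ has the form (\ref{EqEdgeForm}) along each edge, so the metric is smooth. It is complete because $V\ge2c_2$ in ({\it ii}), and $\varphi^1_p\ge1$ in (\ref{EqStripMetric}). The moment images can be read off from the formulas.

Finally, the data determine $(u_{ij})$ on $\Omega$. By (\ref{EqMetric}) they determine the K\"ahler structure on $\Omega\times T$, and $M$ is the metric completion of this open set.
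\end{proof}

\subsection{Finite topology}\label{SubFinite}

\begin{lemma}\label{LemIsolated}
Suppose that $\gamma$ has the form used in \eqref{EqLocal} at a point of $E$. Then {\rm(P3)} holds at that point if and only if $\det(e_-,w)>0$ and $\det(w,e_+)>0$.
\end{lemma}

\begin{proof}
Take $v=0$ and write $z=re^{i\theta}$. From (\ref{EqLocal}),
\begin{align*}
\varphi_x&=\tfrac{1+\cos\theta}{2}\,e_++\tfrac{1-\cos\theta}{2}\,e_-+\tfrac{\sin^2\theta}{2r}\,w+O(y^2),\\
y^{-1}\varphi_y&=\tfrac{1}{2r}(e_+-e_-)-\tfrac{\cos\theta}{2r^2}\,w+O(1).
\end{align*}
Hence
\[
V_P=\frac{(1+\cos\theta)\det(w,e_+)+(1-\cos\theta)\det(e_-,w)}{4r^2}+O(r^{-1}).
\]
Both determinants are non-negative. If both are positive, then $V_P\ge cr^{-2}$ and (P3) holds. If one vanishes, then $V_P=O(r^{-1})$ along the corresponding half of the parabola $y=x^2$, which therefore has finite length near $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFinite}]
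Removing the fixed points does not change $H_2(M)$. The Thom isomorphism for the surfaces lying over the edges then gives an exact sequence
\[
H_2(\Omega\times T)\to H_2(M)\to\bigoplus_{\text{edges}}\Z\to H_1(\Omega\times T).
\]
So $b_2(M)<\infty$ exactly when $P$ has finitely many edges. For such a $P$, condition (P1) says that both ends of $\partial\Omega$ are edges. With (P2), the closure $\overline P$ is then a polygon with finitely many sides. By Lemma \ref{LemIsolated}, (P3) says that each missing component is a whole side of it. The recession cone has dimension one if the two rays are parallel, and dimension two otherwise.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Metrics over the strip}

All metrics in case ({\it iii}) live on $\mathbb{S}^2\times\mathbb{S}^1\times\R$. They are related to LeBrun's hyperbolic ansatz \cite{Le}, with $\varphi^1_p$ in the role of the positive harmonic function. For $c_+=c_-=0$ they are the quotients of $\mathbb{S}^2\times\mathbb{H}^2$ associated with a hyperbolic Killing field.

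It is stated in \cite{We} that no other manifold has the closed strip as its image. However, if $c_+$ or $c_-$ is positive, then $\varphi^1_p=1+m(p)\sin^2\beta$ with $m>0$. By (\ref{EqStripMetric}), $g_\Sigma$ then has nonzero curvature along the edges. A two-dimensional abelian algebra of Killing fields on $\mathbb{S}^2\times\mathbb{H}^2$ is spanned by one field on each factor, so its reduction is flat. Hence these metrics are not even locally isometric to $\mathbb{S}^2\times\mathbb{H}^2$.

The simplest member of case ({\it iii\,b}) is
\[
\varphi^1=p-\frac{1-q^2}{p},\quad\varphi^2=q,\qquad
g_\Sigma=\Big(1+\frac{1-q^2}{p^2}\Big)\Big(\frac{dp^2}{p^2}+\frac{dq^2}{1-q^2}\Big).
\]
It is complete, and its moment image omits the two rays $\{\varphi^2=\pm1,\ \varphi^1\le0\}$.

\subsection{Closed regions with infinitely many edges}

Let $0<x_1<x_2<\cdots$ tend to infinity, and let $P$ be the region on and above the graph of $\sum_n\max(\varphi^1-x_n,0)$. Its edges have directions $(1,n)$, and $\sigma=\varphi^1$. Condition (P1) becomes $\sum1/x_n<\infty$. For $v=(0,c)$ we get $\varphi^1=x$ and
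\[
V=c+\sum_n\frac1{2|z-x_n|}.
\]
These are the metrics of \cite{AKL} with collinear centers, together with their Taub-NUT deformations. By Theorem \ref{ThmMain} there is no other scalar-flat toric K\"ahler metric over $P$. If the series diverges there is none at all, complete or not.

\subsection{A Cantor set of ends}\label{SubCantor}

We begin with an estimate. Suppose that an arc of $\partial\Omega$ has chord $w$ and lattice length at most $\rho$. Suppose that it is flanked by edges of lattice length at least $4\rho$, whose directions satisfy
\begin{equation}\label{EqFlank}
\det(e_-,w)\ge1,\qquad\det(w,e_+)\ge1 .
\end{equation}
Let $x_0$ be a point of the image of the arc under $\sigma$. In (\ref{EqVP}), keep only the pairs with one point in that image and the other in $I=\{\frac32\rho<|\tau-x_0|<4\rho\}$. On the half-annulus $2\rho<|z-x_0|<3\rho$ this gives
\begin{equation}\label{EqAnnulus}
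V_P\ge\tfrac12\cdot\tfrac\rho2\cdot(4\rho)^{-3}\,K*1_I\ge c\rho^{-2},
\end{equation}
with an absolute constant $c>0$. So every path that crosses the half-annulus has length at least $\sqrt c$.

\begin{proof}[Proof of Theorem \ref{ThmCantor}]
Start with the quadrant, with its corner cut off along the segment from $(0,1)$ to $(1,0)$. Declare the two rays to be edges, and call the segment \emph{active}. It satisfies (\ref{EqFlank}).

At stage $n=1,2,\dots$, choose for each active side $w$ a positive number $\rho_w\le2^{-n}$ that is at most a quarter of the lattice length of either flanking edge. Then replace $w$ by a strictly convex chain of seven sides with the same endpoints, each of length at most $|w|/2$. Apart from its endpoints, the chain is to lie in the open triangle bounded by $w$ and the extensions of the flanking edges. Sides 2, 4 and 6 become edges, sides 1 and 7 become missing, and sides 3 and 5 become active.

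After a small perturbation, the new edges have rational directions whose primitive vectors are as long as we please. We can therefore arrange that the new active sides satisfy (\ref{EqFlank}). We can also arrange that the total lattice length added at stage $n$ is less than $2^{-n}$ times the smallest $\rho_w$ chosen so far.

Let $\Omega$ be the union of the increasing sequence of open polygons, and let $P$ consist of $\Omega$ and all the open edges. This is a Delzant region. The triangle over an active side $w$ has diameter $|w|$, because $\partial\Omega$ turns through only a right angle in total. So every nested sequence of these triangles shrinks to a point. The missing components are these limit points and the sides numbered 1 and 7. Thus (P2) holds, and (P1) holds because both ends are edges.

The sides numbered 1 and 7 give isolated points of $E$, where (P3) holds by Lemma \ref{LemIsolated}. The remaining points of $E$ form a Cantor set. The arc that finally replaces an active side $w$ has lattice length at most $\rho_w$. So each point of the Cantor set is surrounded by arbitrarily small half-annuli on which (\ref{EqAnnulus}) holds, and (P3) holds there too.

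Hence $P$ is admissible, and $M_{P,v}$ is complete for every $v$ in the closed quadrant. Its orbit space is $\overline H\setminus E$ and its orbits are compact and connected, so its space of ends is $E\cup\{\infty\}$. Every neighborhood of one of the limit points contains infinitely many sides of $\overline P$.
\end{proof}

\end{document}
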